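\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\Ann}{\mathcal{A}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\pd}{\partial}
\newcommand{\Psq}{\PP^{\square}}
\newcommand{\Ptri}{\PP^{\triangle}}
\newcommand{\Phex}{\PP^{\mathrm{hex}}}

\title{Universality for bond percolation without arm separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grimmett and Manolescu proved that the one-arm and alternating-arm exponents,
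if they exist, are the same for all critical (in)homogeneous bond percolation
models on the square, triangular and hexagonal lattices. We give a short proof
of this theorem. When a single row is carried across the lattice by
star--triangle transformations, an open path can be dragged only along
straight open segments, and these are short. A union bound then compares the
arm probabilities of different models, with no use of arm separation,
box-crossing estimates or correlation inequalities. Box-crossings appear only
in a final supplement, which checks that the two customary definitions of the
one-arm exponent agree.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Overview}
The critical exponents of planar percolation are expected not to depend on the
lattice. Grimmett and Manolescu \cite{GM2} confirmed this for the one-arm and
alternating-arm exponents of bond percolation on the square, triangular and
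hexagonal lattices, subject to their existence for one such model. Our object
is an elementary proof of their theorem.

The proof in \cite{GM2} has three ingredients: the star--triangle
transformation, the box-crossing property of \cite{GM1} (extended to certain
mixed lattices), and Kesten's separation theorem \cite{Kesten87,Nolin}. The
last two are substantial, and they enter for the following reason. It takes
$n$ rounds of transformations to turn a strip of square lattice of height $2n$
into triangular lattice, and each round may shorten an arm by one unit. Arms
of length $n$ may therefore vanish, unless they have first been extended
beyond the strip.

We do not extend the arms. Instead, we convert only about $n/(\log n)^2$ of
the rows, by bringing in rows of the new type one at a time. Each new row
passes through about $n$ old ones, but it drags a path no further than the
length of a straight segment of open edges. Outside an event of
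superpolynomially small probability, such segments are shorter than
$(\log n)^2$. The arms thus survive, and the logarithmic change of scale has
no effect on an exponent.

The transformation of square into triangular lattice goes back to Baxter and
Enting \cite{BE}. The transport of open paths is taken from \cite{GM1}, the
anchoring of arms on an invariant axis from \cite{GM2}, and the device of
moving one row (or track) at a time from \cite{GM3}. The drift of paths is
controlled in \cite{GM1,GM3} by other probabilistic estimates, aimed at the
box-crossing property. The new step here is the displacement bound of
Proposition~\ref{prop:sweep}, together with its use in place of arm extension.

The theorem has been extended to isoradial graphs \cite{GM3} and to
random-cluster models \cite{DLM}, in each case by way of box-crossings and
separation. A new approach to separation is given in \cite{GMM}; it too uses
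box-crossings to extend arms. Much deeper comparisons of the large-scale
geometry of these models are found in \cite{DKKMO,HM}, and a conformally
invariant limit for the homogeneous square lattice is announced in \cite{OAI}.
None of these results is needed below.

The models and exponents are defined in Sections \ref{sec:models} and
\ref{sec:exp}, and the theorem is stated in Section~\ref{sec:results}. The
displacement bound is proved in Section~\ref{sec:stt}, and the theorem in
Section~\ref{sec:univ}.

\subsection{The models}\label{sec:models}
We draw the triangular lattice $\TT$ as the square lattice $\ZZ^2$ together
with the diagonals joining $(x,y)$ to $(x+1,y+1)$. The hexagonal lattice $\HH$
is its planar dual. Edges are open or closed independently, and a dual edge is
\emph{open$^*$} when the edge that it crosses is closed. Walks may repeat
vertices and edges, whereas paths and circuits are self-avoiding. Standard
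facts about percolation may be found in \cite{G}.

For $p\in(0,1)$, let $\Psq_p$ be the measure on $\ZZ^2$ with parameter $p$ on
horizontal edges and $1-p$ on vertical edges. A triplet
$\bp=(p_0,p_1,p_2)\in[0,1)^3$ is \emph{self-dual} if
\begin{equation}\label{eq:sd}
p_0+p_1+p_2-p_0p_1p_2=1.
\end{equation}
For such $\bp$, let $\Ptri_\bp$ be the measure on $\TT$ with parameters $p_0$,
$p_1$, $p_2$ on horizontal, vertical and diagonal edges, respectively. Let
$\Phex_{1-\bp}$ be the measure on $\HH$ given by the law of its open$^*$
edges. We write $\sM$ for the family of all these measures. It includes every
critical (in)homogeneous model on the three lattices with parameters in
$[0,1)$; see \cite[Section 11.9]{G}.

\subsection{Critical exponents}\label{sec:exp}
Let $B_n=[-n,n]^2$. For positive integers $N<n$, a \emph{crossing} of the
annulus $\Ann(N,n)=B_n\setminus(-N,N)^2$ is an arc within it that joins
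$\pd B_N$ to $\pd B_n$. The crossing is \emph{open} (respectively,
\emph{open$^*$}) if it runs along open (respectively, open$^*$) edges. Let
$A_1(N,n)$ be the event that there is an open crossing. Let $A_{2j}(N,n)$ be
the event that there are $2j$ disjoint crossings which, in cyclic order, are
alternately open and open$^*$.

Let $\PP\in\sM$ and $k\in\{1,2,4,6,\dots\}$. The arm exponent $\rho_k$
\emph{exists} for $\PP$ if, for every sufficiently large fixed $N$,
\begin{equation}\label{eq:rhok}
\PP[A_k(N,n)]=n^{-\rho_k+o(1)}\qquad\text{as }n\to\infty.
\end{equation}
It will be seen in Sections \ref{sec:armexp} and \ref{sec:events} that one
large $N$ is as good as any other, and that graph-distance balls may be used
instead of boxes, as in \cite{GM2}.

There is a second form of the one-arm exponent. Fix a vertex $0$, and let $R$
be the supremum of the graph-distances from $0$ to the vertices of its open
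cluster. The exponent $\rho$ \emph{exists} if
\begin{equation}\label{eq:rho}
\PP(R=n)=n^{-1-1/\rho+o(1)}\qquad\text{as }n\to\infty.
\end{equation}

\subsection{Principal results}\label{sec:results}
The following is Theorem 1.1 of \cite{GM2}.

\begin{theorem}\label{thm:main}
Let $\pi$ be one of the exponents $\rho$, $\rho_1$, or $\rho_{2j}$ with
$j\ge1$. If $\pi$ exists for one model of $\sM$, then it exists for all of
them and has the same value for each.
\end{theorem}

Our proof for the $\rho_k$ is complete by the end of Section~\ref{sec:pfprop},
and quotes only Menger's theorem and elementary planar duality. The exponent
$\rho$ is identified with $1/\rho_1$ in \cite{GM2}. Since \eqref{eq:rho}
concerns a mass function rather than a tail, we justify this identification in
Section~\ref{sec:radius}. That argument involves one model at a time, and it
is the only place where box-crossings are used.

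The proof in \cite{GM2} shows in passing that arm probabilities of different
models agree up to constant factors. We do not recover this finer comparison,
which the theorem does not require. The consequences drawn in \cite{GM2} from
Theorem~\ref{thm:main} and Kesten's scaling relations \cite{Kes87a,Kesten87}
are not revisited here.

\section{Star--triangle transformation}\label{sec:stt}

Let $\bp$ be self-dual. Take a triangle with corners $a_0,a_1,a_2$, in which
the side opposite $a_i$ has parameter $p_i$, and a star with the same corners,
in which the edge from the centre to $a_i$ has parameter $1-p_i$. In each
graph, the open edges partition the corners into connected classes, and
\emph{the two partitions have the same law}. Indeed, the partition
$\{a_0\},\{a_1,a_2\}$ has probability $p_0(1-p_1)(1-p_2)$ in both graphs, and
likewise for the other two partitions of this kind. The probabilities of a
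single class are
\[
p_0p_1+p_1p_2+p_2p_0-2p_0p_1p_2\qquad\text{and}\qquad(1-p_0)(1-p_1)(1-p_2),
\]
and these are equal by \eqref{eq:sd}. We may therefore \emph{eliminate} the
centre of such a star, by replacing the star with a triangle whose
configuration is sampled conditionally on giving the same partition. When
applied independently to edge-disjoint stars, this operation takes a product
measure to a product measure.

For the rest of this section, fix a self-dual $\bp\in(0,1)^3$. For $h\in\ZZ$,
the line $\RR\times\{h\}$ is called \emph{level} $h$, and level $0$ is the
\emph{axis}. A \emph{row} is the set of edges of $\TT$ joining two consecutive
levels. A \emph{mixed model} is a product measure on $\TT$ in which horizontal
edges have parameter $p_0$, and each row has one of two types:
\begin{itemize}
\item[] \emph{square}: vertical edges have parameter $1-p_0$, and diagonals
are absent;
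\item[] \emph{triangular}: vertical edges have parameter $p_1$, and diagonals
have parameter $p_2$.
\end{itemize}
Thus $\Psq_{p_0}$ and $\Ptri_\bp$ are the mixed models with rows of a single
type.

Suppose that $h\ne0$, and that the two rows adjoining level $h$ have different
types. The \emph{swap at level $h$} interchanges these types. To describe its
effect on a configuration $\om$, we define the \emph{successors} of a vertex
$v$. If $v$ is not on level $h$, it is its own unique successor. If $v$ is on
level $h$, its successors are $v$, its two horizontal neighbours, and any
vertex joined to $v$ by an \emph{$\om$-open vertical} edge.

One more notion is needed, for the two-arm event only. We say that a closed
walk \emph{winds} if it avoids the point $z=(\frac12,0)$ and has nonzero
winding number about $z$.

\begin{lemma}\label{lem:swap}
Let the mixed models $\QQ$, $\QQ'$ differ by a swap at level $h\ne0$. They
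have a coupling $(\om,\om')$ under which the two configurations agree on all
edges with no endpoint on level $h$, and the following holds. For any
$\om$-open walk $\ga$ starting on the axis, there is an $\om'$-open walk
$\ga'$ with the same first vertex such that:
\begin{itemize}
\item[(a)] every vertex of $\ga'$ is a successor of a vertex of $\ga$,
\item[(b)] the last vertex of $\ga'$ is a successor of the last vertex of
$\ga$,
\item[(c)] if $\ga$ is a closed walk that winds, then so is $\ga'$.
\end{itemize}
The same holds with $\om$ and $\om'$ interchanged.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\foreach \s in {0,4.8,9.6}{
  \draw[dotted] (\s-0.3,0)--(\s+3.3,0);
  \draw[dotted] (\s-0.3,2)--(\s+3.3,2);}
\node[left] at (-0.3,0) {\scriptsize $h-1$};
\node[left] at (-0.3,1) {\scriptsize $h$};
\node[left] at (-0.3,2) {\scriptsize $h+1$};
\draw (0,1)--(3,1);
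\foreach \x in {0,1,2}{\draw (\x,1)--(\x+1,2);}
\foreach \x in {0,1,2,3}{\draw (\x,0)--(\x,2); \fill (\x,1) circle (2pt);}
\node at (1.5,-0.45) {$\QQ$};
\node at (3.8,1) {$\longleftarrow$};
\begin{scope}[xshift=4.8cm]
\foreach \x in {0,1,2}{\draw (\x+0.25,0.8)--(\x+0.75,1.2);}
\foreach \x in {0,1,2,3}{
  \draw (\x,0)--(\x+0.25,0.8)--(\x-0.25,1.2)--(\x,2);
  \fill (\x+0.25,0.8) circle (2pt);
  \draw[fill=white] (\x-0.25,1.2) circle (2pt);}
\node at (1.55,0.62) {\scriptsize $u_x$};
\node at (1.1,1.35) {\scriptsize $w_x$};
\node at (1.5,-0.45) {$K$};
\node at (4.05,1) {$\longrightarrow$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw (0,1)--(3,1);
\foreach \x in {0,1,2}{\draw (\x,0)--(\x+1,1);}
\foreach \x in {0,1,2,3}{\draw (\x,0)--(\x,2);
  \draw[fill=white] (\x,1) circle (2pt);}
\node at (1.5,-0.45) {$\QQ'$};
\end{scope}
\end{tikzpicture}
\caption{The swap at level $h$. Eliminating the white vertices of $K$ gives
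$\QQ$, and eliminating the black vertices gives $\QQ'$.}
\label{fig:swap}
\end{figure}

\begin{proof}
We may suppose that the square row is the lower of the two in $\QQ$. Form the
graph $K$ of Figure~\ref{fig:swap} by deleting the vertices of level $h$ and
inserting vertices $u_x$, $w_x$ for $x\in\ZZ$. Join $u_x$ to $(x,h-1)$, and
$w_x$ to $(x,h+1)$, by edges with parameter $1-p_0$. Join $u_x$ to $w_{x+1}$
with parameter $1-p_1$, and to $w_x$ with parameter $1-p_2$. Sample
percolation on $K$.

By eliminating the $w_x$ and identifying $u_x$ with $(x,h)$, we obtain a
configuration $\om$ with law $\QQ$. By instead eliminating the $u_x$ and
identifying $w_x$ with $(x,h)$, we obtain $\om'$ with law $\QQ'$. A half-turn
exchanges the two constructions, so it is enough to pass from $\om$ to $\om'$.

We modify $\ga$ in two stages. First, whenever $\ga$ traverses a side of the
triangle that replaced some $w_x$, we divert it through $w_x$. The outcome is
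an open walk of $K$. Each side of that triangle has an endpoint on level $h$,
so each inserted vertex is joined by an open edge of $K$ to some $u_y$ of
$\ga$.

Secondly, if this walk ends at some $u_x$, we delete its last step. Every
remaining visit to a vertex $u_x$ lies between two corners of its star, and we
replace it by an $\om'$-open path (possibly of length $0$) between these
corners in the corresponding triangle. Since star and triangle give the same
partition, each corner so used is joined to $u_x$ by an open edge of $K$. Let
$\ga'$ be the resulting walk.

Each vertex of $\ga'$ either is a vertex of $\ga$ off level $h$, or is joined
by an open edge of $K$ to some $u_x$ of $\ga$. In the second case it is $w_x$,
or $w_{x+1}$, or the lower end of an $\om$-open vertical edge at $(x,h)$. This
proves (a), and the same reasoning applied to the deleted step proves (b).

If $\ga$ is closed, we have merely replaced certain subwalks by others with
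the same endpoints. All edges of the old and new subwalks meet level $h$. They
therefore avoid $z$ and lie in one closed half-plane bounded by the axis. This
half-plane with $z$ removed is simply connected, and (c) follows.
\end{proof}

A \emph{sweep} is a finite sequence of swaps at consecutive nonzero levels,
taken in increasing or in decreasing order. An \emph{$\ell$-run} is a straight
vertical path of $\ell$ open edges. Distances in the next proposition are in
the $L^\infty$ norm. Its point is that the bound does not depend on the number
of swaps.

\begin{prop}\label{prop:sweep}
Let the mixed models $\QQ$, $\QQ'$ differ by a sweep, and let $\ell\ge1$. They
have a coupling $(\om,\om')$ with the following property. Let $\ga$ be an
$\om$-open walk starting on the axis, no vertex of which is an endpoint of an
$\ell$-run of $\om$. There is an $\om'$-open walk $\ga'$ with the same first
vertex such that:
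\begin{itemize}
\item[(a)] every vertex of $\ga'$ is within distance $\ell$ of a vertex of
$\ga$,
\item[(b)] the last vertices of $\ga$ and $\ga'$ are within distance $\ell$,
and they coincide if $\ga$ ends on the axis,
\item[(c)] if $\ga$ is a closed walk that winds, then so is $\ga'$.
\end{itemize}
The same holds with $\om$ and $\om'$ interchanged.
\end{prop}

\begin{proof}
Compose the couplings of Lemma~\ref{lem:swap} as a Markov chain, and construct
$\ga'$ by applying that lemma at each swap. Part (c) is immediate, and a
vertex of the axis is always its own unique successor. It remains to show that
a chain of successors starting at a vertex $v$ of $\ga$ ends within distance
$\ell$ of $v$.

Suppose that the levels decrease; the other case is the same with up and down
exchanged. The chain stays at $v$ until the swap at the level of $v$. If it
then stays on that level or moves up, it never moves again. Otherwise it moves
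down a vertical edge that is open at the time. This edge has no endpoint on
the level of any earlier swap, and so \emph{it is open in the initial
configuration $\om$}. The same alternative then arises one level lower. Thus
the chain descends a straight $\om$-open path from $v$, which has at most
$\ell-1$ edges, and makes at most one further unit step.

The last claim holds because the reversal of a sweep is a sweep.
\end{proof}

\section{Universality of arm exponents}\label{sec:univ}

Fix $k\in\{1,2,4,6,\dots\}$, and let $j=\lceil k/2\rceil$. Two models are
called \emph{equivalent} if $\rho_k$ exists for neither, or exists for both
with the same value. We shall prove that all models of $\sM$ are equivalent.

\subsection{The arm exponents}\label{sec:armexp}
Arms across an annulus contain arms across any annulus nested within it, and
\eqref{eq:rhok} is insensitive to constant factors in $N$ and $n$. Hence the
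existence and value of $\rho_k$ are unaffected by an affine change of
embedding, by displacing arms through a bounded distance, or by the use of
graph-distance balls in place of boxes.

This allows two reductions. If a self-dual $\bp$ has a zero entry, then
$\Ptri_\bp$ is an affine image of some $\Psq_p$, and is equivalent to it.
Also, $\Phex_{1-\bp}$ is equivalent to $\Ptri_\bp$. For even $k$, this is
because $A_k$ treats open and open$^*$ arms alike. For $k=1$, eliminate the
vertices of one bipartite class of $\HH$. This couples the two models so that
any open path of either is followed, within bounded distance, by an open walk
of the other.

It is therefore enough to consider the family $\sM_0$ comprising the $\Psq_p$,
and the $\Ptri_\bp$ with $\bp\in(0,1)^3$.

\subsection{The arm events}\label{sec:events}
Since swaps fix the axis, it is convenient to start the arms there. Let
$X=\{(i,0):0\le i<j\}\subseteq\ZZ^2$. For $n\ge j$, let $E_k(n)$ be the event
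that:
\begin{itemize}
\item[(i)] each vertex of $X$ is joined by an open path to a vertex outside
$B_n$,
\item[(ii)] no two vertices of $X$ are joined by an open path in $B_n$,
\item[(iii)] (when $k=2$ only) no open circuit in $B_n$ winds.
\end{itemize}
A closed walk that winds contains a circuit that winds, so (iii) excludes such
walks also. The event $E_k(n)$ is decreasing in $n$, and depends only on the
edges in $B_{n+1}$. These events, and the next lemma, are variants of those of
\cite[Section 3.2]{GM2}. We give a full proof.

\begin{lemma}\label{lem:anchor}
Let $\PP\in\sM_0$ and $N\ge j$. There exists $c>0$ such that
\[
c\,\PP[A_k(N,n+1)]\le\PP[E_k(n)]\le\PP[A_k(N,n)],\qquad n\ge N+j.
\]
\end{lemma}

\begin{proof}
The annulus $\Ann(N,n)$ is bounded by two lattice circuits. By planar duality,
the sector between two consecutive disjoint open crossings has an open$^*$
crossing if and only if no open path within it joins its two sides. Similarly,
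the annulus has an open$^*$ crossing if and only if none of its open circuits
winds. Thus $A_k(N,n)$ occurs if and only if
\begin{itemize}
\item[($*$)] the annulus has $j$ open crossings, no two of which are joined by
an open path of the annulus, and, when $k=2$, none of its open circuits winds.
\end{itemize}
Clearly $E_k(n)$ implies ($*$), whence the second inequality.

For the first, let $\om\in A_k(N,n+1)$ and $D=B_{N+j}$. Consider the
configuration induced by $\om$ on the vertices of $B_{n+1}\setminus D$, and
contract each of its open clusters to a point. Let $H$ be the multigraph whose
vertices are these points and the vertices of $D$, and whose edges are all the
lattice edges with an endpoint in $D$. Let $Z$ be the set of contracted
clusters that meet $\pd B_{n+1}$. Each of the following families consists of
$j$ disjoint connected subgraphs of $H$:
\begin{itemize}
\item the segments $\{i\}\times[0,N+j]$, $0\le i<j$, each of which meets $X$,
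\item the circuits $\pd B_{N+1},\dots,\pd B_{N+j}$,
\item the images of the $j$ crossings of $\Ann(N,n+1)$ given by ($*$), each of
which meets $Z$.
\end{itemize}
Every circuit meets every segment and every crossing. A set of fewer than $j$
vertices misses some member of each family, and so it does not separate $X$
from $Z$. By Menger's theorem, $H$ contains $j$ vertex-disjoint paths from $X$
to $Z$.

Open the edges of these paths, and close all other edges of $H$. The new
configuration satisfies (i) and (ii). The open edges of $H$ now form a forest,
so any open circuit in $B_n$ avoids the vertices of $D$ and was open in $\om$.
Hence (iii) follows from ($*$).

We have passed from $A_k(N,n+1)$ to $E_k(n)$ by resetting a finite set of
edges that depends on neither $\om$ nor $n$. These edges have parameters in
$(0,1)$, and we may take $c$ to be the least probability of a configuration on
them.
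\end{proof}

In particular, for $\PP\in\sM_0$ and any $N\ge j$, relation \eqref{eq:rhok}
holds if and only if $\PP[E_k(n)]=n^{-\rho_k+o(1)}$.

\subsection{Proof of Theorem \ref{thm:main}}
The theorem rests on the following inequality, which is proved in
Section~\ref{sec:pfprop}.

\begin{prop}\label{prop:compare}
Let $\bp\in(0,1)^3$ be self-dual, and let $\theta=\max\{1-p_0,p_1\}<1$. Let
$\PP$, $\PP'$ be the measures $\Psq_{p_0}$, $\Ptri_\bp$, in either order. For
all integers $r\ge j$, $\ell\ge1$ and $n\ge5r\ell$,
\begin{equation}\label{eq:compare}
\PP[E_k(n)]\le\PP'[E_k(r)]+36n^3\theta^\ell.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\PP$, $\PP'$ be as in the proposition, and suppose that
$\PP[E_k(n)]=n^{-\alpha+o(1)}$. Given a large $r$, take
$\ell=\lceil(\log r)^2\rceil$ and $n=5r\ell$. Then $n=r^{1+o(1)}$, and the
last term of \eqref{eq:compare} decays faster than any power of $r$.
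Therefore,
\[
\PP'[E_k(r)]\ge r^{-\alpha+o(1)}.
\]
Given a large $n$, take instead $\ell=\lceil(\log n)^2\rceil$ and
$r=\lfloor n/(5\ell)\rfloor$, and interchange $\PP$ and $\PP'$ in
\eqref{eq:compare}. This gives
\[
\PP'[E_k(n)]\le n^{-\alpha+o(1)}.
\]
By Lemma~\ref{lem:anchor}, $\Ptri_\bp$ is equivalent to $\Psq_{p_0}$.

Now let $a,b>0$ satisfy $a+b<1$, and set $c=(1-a-b)/(1-ab)\in(0,1)$. The
triplets $(a,b,c)$ and $(b,a,c)$ are self-dual, and their measures are mirror
images. Hence $\Psq_a$ is equivalent to $\Psq_b$. For any $a,a'\in(0,1)$, a
sufficiently small $b$ serves for both, so all the square-lattice models are
equivalent. It follows that all models of $\sM_0$, and hence of $\sM$, are
equivalent.

This proves the claim for $\rho_1$ and the $\rho_{2j}$. The claim for $\rho$
follows from that for $\rho_1$ by Proposition~\ref{prop:radius}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:compare}}\label{sec:pfprop}
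We show first that, if the mixed models $\QQ$, $\QQ'$ differ by a sweep, then
\begin{equation}\label{eq:one}
\QQ[E_k(m)]\le\QQ'[E_k(m-\ell)]+36n^2\theta^\ell,\qquad j+\ell\le m\le n.
\end{equation}
Couple $\om$ and $\om'$ as in Proposition~\ref{prop:sweep}. In any mixed
model, vertical edges are open independently with probabilities at most
$\theta$. The probability that some vertex of $B_{n+1}$ is an endpoint of an
$\ell$-run of $\om$ or of $\om'$ is therefore at most
$4(2n+3)^2\theta^\ell\le36n^2\theta^\ell$. Suppose that there is no such
vertex, and that $\om\in E_k(m)$.

Take an $\om$-open path from a given vertex of $X$, stopped at its first
vertex outside $B_m$. It yields an $\om'$-open walk from the same vertex that
ends outside $B_{m-\ell}$. Conversely, an $\om'$-open path in $B_{m-\ell}$
between two vertices of $X$ would yield an $\om$-open walk in $B_m$ between
them, contrary to (ii). Finally, let $k=2$. A circuit that winds has a vertex
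on the axis, which may be taken as its first. An $\om'$-open circuit in
$B_{m-\ell}$ that winds would thus yield an $\om$-open closed walk in $B_m$
that winds, contrary to (iii). Hence $\om'\in E_k(m-\ell)$, and \eqref{eq:one}
is proved.

Call a row \emph{old} if it has the type of the rows of $\PP$, and \emph{new}
otherwise. Start from the mixed model whose rows are old between levels
$-(n+1)$ and $n+1$, and new elsewhere. It agrees with $\PP$ on $B_{n+1}$. For
$i=1,\dots,r+1$ in turn, perform the sweep at levels
\[
n+i,\ n+i-1,\ \dots,\ i.
\]
This carries one new row down through the $n+1$ old rows of the upper
half-plane, and leaves it between levels $i-1$ and $i$. Do the same in the
lower half-plane, using the negatives of these levels. The final model agrees
with $\PP'$ on $B_{r+1}$.

There are $2(r+1)\le4r\le n$ sweeps in all, and $n-4r\ell\ge r$. We obtain
\eqref{eq:compare} by applying \eqref{eq:one} to each of them, with
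$m=n,n-\ell,n-2\ell,\dots$. \qed

\subsection{The radius of a cluster}\label{sec:radius}
It remains to reconcile the two definitions of the one-arm exponent.

\begin{prop}\label{prop:radius}
For $\PP\in\sM$, there exist $c_1,c_2>0$ such that, for all large $n$,
\[
c_1\PP(R\ge n)\le n\,\PP(R=n)\le c_2\PP(R\ge\lfloor n/4\rfloor).
\]
Consequently, $\rho$ exists if and only if $\rho_1$ exists, and then
$\rho=1/\rho_1$.
\end{prop}

Let $d$ denote graph-distance, and $\La_t=\{v:d(0,v)\le t\}$. We quote
\cite[Theorem 1.3]{GM1}: for every model of $\sM$, and hence for its dual, all
sufficiently large rectangles of a given aspect-ratio, in any position and
orientation, have open crossings in both directions with probability bounded
away from $0$. The ball $\La_t$ is, up to a bounded error, a dilate of a fixed
convex polygon. By the Harris--FKG inequality, for $0<a<b$ there is therefore
$c=c(a,b)>0$ such that, for large $n$,
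\begin{align}
\PP(\text{some open circuit in $\La_{bn}$ has $\La_{an}$ in its interior})
&\ge c,\label{eq:circ}\\
\PP(\text{no open path from $\La_{an}$ leaves $\La_{bn}$})
&\ge c.\label{eq:block}
\end{align}

We shall use some simple features of the three lattices. Each model is
invariant under a vertex-transitive group, there is a doubly infinite geodesic
through $0$, and every vertex has a neighbour further from $0$. Moreover,
there is a set $T$ of at most six lattice translations, each moving $0$
through distance at most $2$, such that for every vertex $u$ some $\tau\in T$
is \emph{outward at $u$}, in the sense that
\[
d(0,u+s\tau)>d(0,u),\qquad s=1,2,\dots.
\]
All this is clear for $\ZZ^2$. For $\TT$ and $\HH$, represent the vertices by
the points of $\ZZ^3$ whose coordinate-sum lies in $\{0\}$ and $\{0,1\}$,
respectively. Then $d$ is a multiple of the $L^1$ distance, and the difference
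$e_a-e_b$ of two distinct basis vectors is outward at $u$ when
$u_a\ge0\ge u_b$.

The proof adapts the familiar counting argument for half-plane arm exponents;
see \cite[Appendix A]{LSW} and \cite{Nolin}.

\begin{proof}[Proof of Proposition \ref{prop:radius}]
\emph{Lower bound.} Let $G_v$ be the event that some open circuit with $v$ in
its interior belongs to a cluster $C$ satisfying $\max_{u\in C}d(v,u)=n$. Let
$(g_i:i\in\ZZ)$ be a geodesic with $g_0=0$, and let $m=\lfloor n/2\rfloor$. By
\eqref{eq:circ}, \eqref{eq:block} and independence, with probability bounded
away from $0$ there is an open circuit in $\La_{3n/4}$ around $\La_{n/2}$
whose cluster $C$ lies in $\La_n$. On this event, $\max_{u\in C}d(g_i,u)$ is
at most $n$ when $i=0$. It is at least $n$ when $i=m$, since $C$ contains some
$g_{-s}$ with $s>m$. It changes by at most $1$ at each step, so $G_{g_i}$
occurs for some $0\le i\le m$. By transitivity, $\PP(G_0)\ge c_1/n$.

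On $G_0$, let $\Gamma$ be the outermost open circuit in $\La_n$ around $0$.
Every vertex strictly inside $\Gamma$ lies in $\La_{n-1}$, so the cluster in
the definition of $G_0$ contains $\Gamma$. Hence the event
$G_0\cap\{\Gamma=\ga\}$ does not depend on the edges strictly inside $\ga$.
These edges join $0$ to $\ga$ with probability at least $\PP(R\ge n)$, and
then $R=n$. Summing over $\ga$ gives $\PP(R=n)\ge\PP(G_0)\PP(R\ge n)$.

\emph{Upper bound.} Now let $m=\lfloor n/4\rfloor$. For $\tau\in T$, let
$F_\tau$ be the event that there is a vertex $u$ such that $d(0,u)=n$, $\tau$
is outward at $u$, and the open cluster of $u$ in the complement of $\La_m$
meets $\La_{m+1}$ and lies in $\La_n$. If $R=n$, some $F_\tau$ occurs. By
independence,
\[
\PP(R=n)\le\PP(R\ge m)\sum_{\tau\in T}\PP(F_\tau).
\]

Fix $\tau$, and consider the integers $s\in[0,n/20]$ for which the translate
of $F_\tau$ by $s\tau$ occurs. For each, choose a witnessing vertex
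$u_s+s\tau$, which lies outside $\La_{3n/4}$, and an open path from it stopped
on first reaching $\La_{n/2}$. For large $n$, these paths avoid all the sets
$\La_m+s\tau$. They are also disjoint. Indeed, if the paths with indices $s<t$
were to meet, then $u_t+t\tau$ would be joined to $u_s+s\tau$ off
$\La_m+s\tau$, and so would lie in $\La_n+s\tau$. This is impossible, since
$\tau$ is outward at $u_t$.

By \eqref{eq:block} and the BK inequality \cite[Section 2.3]{G}, the
probability that $i$ disjoint open paths from $\La_{n/2}$ leave $\La_{3n/4}$
is at most $(1-c)^i$. The mean number of such $s$ is thus at most $1/c$, and
so $\PP(F_\tau)\le20/(cn)$.

\emph{The exponents.} By the two bounds, \eqref{eq:rho} holds if and only if
$\PP(R\ge n)=n^{-1/\rho+o(1)}$. For a suitable constant $L$ and fixed large
$N$, a union bound over the starting point of the arm gives
\[
\PP(R\ge Ln)\le\PP[A_1(N,n)]\le LN^2\,\PP(R\ge n/L)
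\]
for large $n$. The last claim follows.
\end{proof}

\end{document}
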